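\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\bf\Large Cancellative hypergraphs and Steiner systems:\\ linear stability in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that if the shadow density and the edge density of a cancellative triple system are close to those of a balanced blowup of a Steiner triple system, then the triple system is itself close to such a blowup. We extend this theorem to every uniformity $r\ge 3$, and we replace its square-root error term by a linear one whose constant does not depend on the order of the Steiner system. The starting point is a sharp bound on the shadow in terms of the average positive codegree. As applications, we show that every Steiner system gives a strict local maximum of the corresponding feasible region function, and we determine the feasible region function of cancellative triple systems exactly on an interval to the right of each such maximum.

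\medskip
\textbf{Keywords}: cancellative hypergraph, Steiner system, shadow, stability, feasible region.
\end{abstract}

\section{Introduction}
For a family $\cF$ of $r$-graphs, the Tur\'an problem asks how many edges an $n$-vertex $r$-graph can have if it is {\em $\cF$-free}, that is, contains no member of $\cF$. Let $\cT_r$ consist of the $r$-graphs formed by three edges $A,B,C$ with $A\triangle B\subset C$, and let $\Sigma_r\subset\cT_r$ be obtained by requiring in addition that $|A\cap B|=r-1$. The $\cT_r$-free $r$-graphs are called {\em cancellative}. All of them are $\Sigma_r$-free, and $\Sigma_3=\cT_3$.

An $r$-graph is a {\em partial Steiner system} if every $(r-1)$-set of vertices lies in at most one edge. It is a {\em Steiner system} if it has at least $r$ vertices and every $(r-1)$-set lies in exactly one edge. For $r=3$ the possible orders are the integers $k\ge3$ with $k\equiv1,3\pmod 6$, and by Keevash's theorem \cite{KE14} there are infinitely many possible orders for every $r$. Given an $r$-graph $\cS$ on $[k]$ and disjoint sets $V_1,\ldots,V_k$, the {\em blowup} $\cS[V_1,\ldots,V_k]$ replaces each edge $J$ of $\cS$ by the complete $r$-partite $r$-graph with parts $V_i$, $i\in J$. Subgraphs of blowups of $\cS$ are called {\em $\cS$-colorable}.

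Blowups of Steiner systems are $\Sigma_r$-free. They solve the Tur\'an problem for $\Sigma_r$ when $r=3$ (Bollob\'as \cite{BO74}), $r=4$ (Sidorenko \cite{SI87}) and $r\in\{5,6\}$ (Frankl and F\"uredi \cite{FF89}). Each of these results singles out one Steiner system. We study an inequality for which all Steiner systems are extremal.

\subsection{Stability}
The {\em shadow} $\partial\cH$ of an $r$-graph $\cH$ is the family of $(r-1)$-sets that lie in an edge. For a nonempty $r$-graph $\cH$ on $n$ vertices we write
\[
x=\frac{(r-1)!\,|\partial\cH|}{n^{r-1}},\qquad y=\frac{r!\,|\cH|}{n^r},\qquad \kappa=\frac xy .
\]
Thus a member of $\partial\cH$ lies in $n/\kappa$ edges on average. For real $k\ge r$ put
\[
x_k=\prod_{j=1}^{r-2}\Big(1-\frac jk\Big)\qquad\text{and}\qquad y_k=\frac{x_k}{k}.
\]
A blowup of a $k$-vertex Steiner system with equal parts has $(x,y)=(x_k,y_k)$ and $\kappa=k$.

Liu and Mubayi \cite{LM21} showed that cancellative triple systems satisfy $|\cH|\le x(1-x)n^3/6+3n^2$. Liu then proved the following stability theorem, whose case $k=3$ goes back to Keevash and Mubayi \cite{KM04}.

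\begin{theorem}[Liu \cite{LIU24}]\label{THM:Liu}
Let $k\ge3$ with $k\equiv 1,3\pmod 6$, let $\epsilon>0$ be small in terms of $k$, and let $n$ be large. A cancellative $3$-graph on $n$ vertices with $x\ge(1-\epsilon)x_k$ and $y\ge(1-\epsilon)y_k$ can be made $\cS$-colorable, for some Steiner triple system $\cS$ on $k$ vertices, by deleting at most $20000k^6\epsilon^{1/2}n^3$ edges.
\end{theorem}

Liu \cite[Section 5]{LIU24} asked for similar relations with designs when $r\ge4$, and especially when $r=4$. The stability theorems that we know of for $r\geq 4$ concern single points $(x_k,y_k)$. Pikhurko \cite{PI08} treated $r=k=4$, and Liu and Mukherjee \cite{LMu} treated cancellative $r$-graphs with $k=r$. Norin and Yepremyan \cite{NY17} treated $(r,k)=(5,11)$ and $(6,12)$; they also proved a local result for hypergraphs already known to be near a blowup of a suitable Steiner system. A linear error term for $r=k=3$ was obtained in \cite{LIU19}.

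Our first result is an exact inequality for every $r$.

\begin{theorem}\label{THM:inequality}
Let $r\ge3$. Every nonempty $\Sigma_r$-free $r$-graph $\cH$ satisfies $\kappa\ge r$ and $x\le x_\kappa$. We have $x=x_\kappa$ if and only if $\cH$ is a blowup of a Steiner system with parts of equal size.
\end{theorem}

For $r=3$ this says that $y\le x(1-x)$, so the term $3n^2$ in the bound of Liu and Mubayi can be dropped. Our main result describes the hypergraphs for which Theorem~\ref{THM:inequality} is nearly tight. Call two distinct vertices {\em adjacent} if they lie in a common edge, and call a set {\em independent} if it contains no two adjacent vertices.

\begin{theorem}\label{THM:main}
For every $r\ge3$ there are $c,C>0$ such that the following holds for $0\le\epsilon\le c$. Let $\cH$ be a nonempty $\Sigma_r$-free $r$-graph on $n$ vertices with
\begin{equation}\label{equ:hyp}
x\ge\Big(1-\frac\epsilon\kappa\Big)x_\kappa .
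\end{equation}
Then there are an integer $k$, a partial Steiner system $\cS$ on $[k]$, and disjoint independent sets $V_1,\ldots,V_k$ covering all but at most $C\epsilon n$ vertices, such that
\begin{itemize}
\item[(a)] $|k-\kappa|\le C\epsilon\kappa$ and $\sum_{i\in[k]}(|V_i|-n/\kappa)^2\le C\epsilon n^2/\kappa$;
\item[(b)] at most $C\epsilon\kappa^{r-1}$ of the $(r-1)$-subsets of $[k]$ lie in no edge of $\cS$;
\item[(c)] $|\cH\triangle\cS[V_1,\ldots,V_k]|\le C\epsilon|\cH|$.
\end{itemize}
\end{theorem}

There is no assumption on $n$, and $\kappa$ may grow with $n$. Since $1-x_\kappa$ has order $1/\kappa$, condition \eqref{equ:hyp} asks that $1-x$ be within a factor $1+O(\epsilon)$ of its lower bound $1-x_\kappa$. When the bound in (b) is less than $1$, the system $\cS$ is a Steiner system. This gives the following extension of Theorem~\ref{THM:Liu}.

\begin{corollary}\label{COR:stability}
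For every $r\ge3$ there are $c,C>0$ such that the following holds for every real $\kappa_0\ge r$. Let $\cH$ be a $\Sigma_r$-free $r$-graph on $n$ vertices with
\[
\eta:=|x-x_{\kappa_0}|+|y-y_{\kappa_0}|\le c\kappa_0^{-r}.
\]
Then there are an integer $k$ with $|k-\kappa_0|\le C\eta\kappa_0^2<1$, a Steiner system $\cS$ on $[k]$, and disjoint independent sets $V_1,\ldots,V_k$ covering all but at most $C\eta kn$ vertices, such that
\[
|\cH\triangle\cS[V_1,\ldots,V_k]|\le C\eta n^r\qquad\text{and}\qquad\sum_{i\in[k]}(|V_i|-n/k)^2\le C\eta n^2 .
\]
\end{corollary}

{\bf Remarks.}
\begin{itemize}
\item Under the hypotheses of Theorem~\ref{THM:Liu}, the inequality $y\le x(1-x)$ gives $\eta\le4\epsilon$ for $\kappa_0=k$. So $20000k^6\epsilon^{1/2}$ can be replaced by an absolute constant times $\epsilon$. A linear bound is best possible for every admissible $k\ge7$ (see Section~\ref{SEC:remarks}).
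\item Delcourt and Postle \cite{DP24} proved that for every large $k\equiv2,4\pmod 6$ there is a $4$-uniform Steiner system on $k$ vertices in which any three edges span at least seven vertices. Such a system is cancellative, so Theorem~\ref{THM:inequality} is tight for cancellative $4$-graphs at infinitely many densities.
\item For $r\ge5$, a Steiner system with more than one edge is never cancellative: it has edges $A,B$ with $|A\triangle B|=4$, and every $4$-set lies in an edge. This is why we work with $\Sigma_r$.
\end{itemize}

\subsection{Feasible region}
Following \cite{LM21}, the {\em feasible region} $\Omega(\cF)$ is the set of limits of $(x,y)$ along sequences of $\cF$-free $r$-graphs with $n\to\infty$, and $g(\cF,x)=\max\{y\colon(x,y)\in\Omega(\cF)\}$. Letting $\eta\to0$ in Corollary~\ref{COR:stability} shows that, for real $k\ge r$, the point $(x_k,y_k)$ lies in $\Omega(\Sigma_r)$ if and only if $k$ is the order of a Steiner system. In particular, $g(\cT_3,x)<x(1-x)$ for every $x\in[2/3,1)$ that is not of the form $1-1/k$ with $k\equiv1,3\pmod6$.

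Answering a question from \cite{LM21}, Liu \cite{LIU24} showed that every Steiner triple system gives a local maximum of $g(\cT_3)$. We prove this for all $r$ and find both one-sided derivatives.

\begin{theorem}\label{THM:local-max}
Let $r\ge3$ and $\cF\in\{\Sigma_r,\cT_r\}$, and suppose that there is an $\cF$-free Steiner system on $k$ vertices. Put
\[
\mu=\frac{r}{(r-1)k}\qquad\text{and}\qquad\lambda=\frac{r(k-r+2)}{(r-1)(r-2)k}.
\]
Then, as $t\to0^+$,
\[
g(\cF,x_k-t)=y_k-\mu t+o(t)\qquad\text{and}\qquad g(\cF,x_k+t)=y_k-\lambda t+o(t).
\]
\end{theorem}

Hence $g(\Sigma_r)$ has infinitely many strict local maxima for every $r\ge3$, and by \cite{DP24} so does $g(\cT_4)$. For $r=3$, the upper bound to the left of $x_k$ is due to Liu \cite[Theorem 3.1]{LIU24}.

To our knowledge, $g(\cT_3,x)$ was previously known for $2/3<x<1$ only at the points $x_k$ given by Steiner triple systems. We determine it on infinitely many intervals.

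\begin{theorem}\label{THM:exact}
For every $k\ge3$ with $k\equiv1,3\pmod6$ there is $\beta_0>0$ such that, for all $0\le\beta\le\beta_0$,
\[
g\Big(\cT_3,\;1-\frac{(1-\beta)^2}{k}-\frac{\beta^2}{k+1}\Big)=\frac{k-1}{k^2}(1-\beta)^3+\frac{3}{k+1}\beta^2(1-\beta).
\]
\end{theorem}

The value is attained by unbalanced blowups of a Steiner triple system on $2k+1$ vertices. For $k=3$ these are the weighted Fano planes that Liu and Mubayi \cite{LM21} used as a lower bound. What is new here is the upper bound.

Section~\ref{SEC:stability} contains the proofs of Theorems~\ref{THM:inequality} and~\ref{THM:main} and of Corollary~\ref{COR:stability}. Theorems~\ref{THM:local-max} and~\ref{THM:exact} are proved in Sections~\ref{SEC:local-max} and~\ref{SEC:exact}, and Section~\ref{SEC:remarks} discusses sharpness and open cases.

\section{Proofs of Theorems~\ref{THM:inequality} and~\ref{THM:main}}\label{SEC:stability}
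Throughout this section $\cH$ is a nonempty $\Sigma_r$-free $r$-graph on a set $V$ of size $n$, and implicit constants depend only on $r$.

\subsection{Preliminaries}
Let $G$ be the graph of adjacent pairs. Let $a(v)=n-d_G(v)$ be the number of non-neighbors of $v$, where $v$ counts as a non-neighbor of itself. For an $(r-1)$-set $T$ put $N(T)=\{v\colon T\cup\{v\}\in\cH\}$ and $d(T)=|N(T)|$. The {\em link} of $v$ is $L(v)=\{T\colon v\in N(T)\}$. We write $E-v$ for $E\setminus\{v\}$.

An $r$-graph is $\Sigma_r$-free exactly when every $N(T)$ is independent. Equivalently, adjacent vertices have disjoint links. In particular, $d(T)\le a(v)$ whenever $v\in N(T)$.

\begin{observation}\label{OBS:disjoint}
For every $E\in\cH$ the sets $N(E-v)$, $v\in E$, are pairwise disjoint.
\end{observation}
Indeed, suppose that $z\in N(E-u)\cap N(E-v)$ with $u\ne v$. Then $z\ne v$, and the edge $(E-u)\cup\{z\}$ contains the two vertices $z,v$ of $N(E-v)$, which is impossible.

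Let $D=n/\kappa$ and $F=(r-1)!\,|\partial\cH|=xn^{r-1}$, so that $r!\,|\cH|=FD$. We write $\E$ for the average over the $F$ orderings $(w_1,\ldots,w_{r-1})$ of members of $\partial\cH$, and $\E'$ for the average over the $FD$ orderings $(w_1,\ldots,w_r)$ of edges. For an ordered edge let $D_i=d(\{w_1,\ldots,w_r\}-w_i)$. Every function $f$ of $(w_1,\ldots,w_{r-1})$ satisfies
\begin{equation}\label{equ:transfer}
\E[f]=D\cdot\E'[f/D_r].
\end{equation}
Exchanging $w_i$ with $w_r$ and using $t+1/t\ge2$ gives
\begin{equation}\label{equ:swap}
\E'[D_i/D_r]\ge1\qquad\text{for all }i\in[r].
\end{equation}

The next two lemmas are close in spirit to the entropy method of Chao and Yu \cite{CY24}, which also exposes an edge one vertex at a time and exploits disjoint neighborhoods. Here we sample uniformly from the shadow, so the resulting distribution on ordered edges need not be symmetric. Double counting with reciprocal weights was applied to cancellative triple systems in \cite{LIU19}.

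\begin{lemma}\label{LEMMA:clique}
Let $\Gamma\supset G$ be a graph on $V$ with $F_\Gamma$ ordered $(r-1)$-cliques, and let $c_j$ denote the number of common neighbors of $w_1,\ldots,w_j$ in $\Gamma$. Then
\[
\frac{F}{n\prod_{j=1}^{r-2}\E[c_j]}+\frac{F_\Gamma-F}{n^{r-1}}\le1
\qquad\text{and}\qquad
F\le2|\Gamma|\prod_{j=2}^{r-2}\E[c_j].
\]
\end{lemma}
\begin{proof}
Choose $w_1\in V$ uniformly. For $j=1,\ldots,r-2$ choose $w_{j+1}$ uniformly among the common neighbors of $w_1,\ldots,w_j$ in $\Gamma$, stopping if there are none. A given ordered $(r-1)$-clique is produced with probability $1/(nc_1\cdots c_{r-2})\ge n^{1-r}$. This probability is a convex function of $(c_1,\ldots,c_{r-2})$ on the positive orthant. By Jensen's inequality, the $F$ ordered members of $\partial\cH$ have total probability at least $F/(n\prod_j\E[c_j])$, and the first inequality follows. For the second, start the same process from a uniformly random ordered edge $(w_1,w_2)$ of $\Gamma$.
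\end{proof}

\begin{lemma}\label{LEMMA:basic}
We have $\kappa\ge r$ and $x\le x_\kappa$. If \eqref{equ:hyp} holds with $\epsilon\geq 0$, then
\begin{equation}\label{equ:a-bounds}
\E[a(w_1)]\le(1+\epsilon)D\qquad\text{and}\qquad\frac1n\sum_{v\in V}a(v)\le(1+\epsilon)D.
\end{equation}
\end{lemma}
\begin{proof}
Take $\Gamma=G$. For an ordered edge $E=(w_1,\ldots,w_r)$, the set $N(E-w_i)$ consists of non-neighbors of $w_i$. So Observation~\ref{OBS:disjoint} gives $n-c_j\ge D_1+\cdots+D_j$ and $n\ge D_1+\cdots+D_r$. By \eqref{equ:transfer} and \eqref{equ:swap}, we get $\E[c_j]\le n-jD$ for $j\le r-2$, and $n\ge rD$. Hence $\kappa\ge r$, and Lemma~\ref{LEMMA:clique} gives $x\le x_\kappa$. It also gives
\[
x\le\min\Big\{\frac{\E[c_1]}{n},\frac{2|G|}{n^2}\Big\}\prod_{j=2}^{r-2}\Big(1-\frac j\kappa\Big).
\]
Under \eqref{equ:hyp}, the minimum is therefore at least $(1-\epsilon/\kappa)(1-1/\kappa)\ge1-(1+\epsilon)/\kappa$. This is \eqref{equ:a-bounds}, because $c_1=n-a(w_1)$ and $2|G|=n^2-\sum_va(v)$.
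\end{proof}

Since $\kappa\ge r$, condition \eqref{equ:hyp} with $\epsilon\le1$ bounds $x$ below by a positive constant depending only on $r$. In that case $F=\Theta(n^{r-1})$ and $|\cH|=\Theta(n^{r-1}D)$.

\subsection{Proofs of the theorems}
We use two further lemmas. The first approximates $\cH$ by a blowup of a partial Steiner system, with no control on the parts. The second shows that the parts are nearly equal and that the system is nearly complete.

\begin{lemma}\label{LEMMA:rounding}
If $\epsilon\ge0$ and $\E[a(w_1)]\le(1+\epsilon)D$, then there are a partition of $V$ into nonempty independent sets $V_1,\ldots,V_m$ and a partial Steiner system $\cP$ on $[m]$ such that $|\cH\triangle\cP[V_1,\ldots,V_m]|\le90r^2\epsilon|\cH|$.
\end{lemma}

\begin{lemma}\label{LEMMA:sizes}
Suppose that \eqref{equ:hyp} holds, where $\epsilon\ge0$ is small in terms of $r$. Let $V_1,\ldots,V_m$ be a partition of $V$ into nonempty independent sets, and let $\cP$ be a partial Steiner system on $[m]$ with $|\cH\setminus\cP[V_1,\ldots,V_m]|\le\epsilon|\cH|$. Put $n_i=|V_i|$ and $I=\{i\colon D/2\le n_i\le2D\}$. Then
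\begin{itemize}
\item[(a)] $\sum_{i\notin I}n_i(D+n_i)=O(\epsilon nD)$;
\item[(b)] $\sum_{i\in I}(n_i-D)^2=O(\epsilon nD)$ and $|I|=(1+O(\epsilon))\kappa$;
\item[(c)] only $O(\epsilon\kappa^{r-1})$ of the $(r-1)$-subsets of $I$ lie outside $\partial\cP$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:main} assuming Lemmas~\ref{LEMMA:rounding} and~\ref{LEMMA:sizes}]
By Lemma~\ref{LEMMA:basic} we may take $V_1,\ldots,V_m$ and $\cP$ from Lemma~\ref{LEMMA:rounding}. Apply Lemma~\ref{LEMMA:sizes} with $90r^2\epsilon$ in place of $\epsilon$, relabel so that $I=[k]$, and let $\cS$ be the subsystem of $\cP$ induced on $[k]$. The set $V_0=\bigcup_{i>k}V_i$ has size $O(\epsilon n)$, and part (a) of the theorem holds.

Consider an edge of $\cP[V_1,\ldots,V_m]$ that meets $V_0$. Among its vertices in $V_0$ choose one, say $v\in V_i$, with $n_i$ as large as possible. All vertices of the edge lie in parts of size at most $\max\{2D,n_i\}$. Moreover, $v$ and $r-2$ further vertices determine the part of the last vertex. So the number of such edges is at most
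\[
\sum_{i>k}n_i\,n^{r-2}\max\{2D,n_i\}=O(\epsilon n^{r-1}D)=O(\epsilon|\cH|).
\]
This proves (c). Now apply Lemma~\ref{LEMMA:sizes} again, with the same partition, with $\cS$ viewed as a system on $[m]$, and with a larger constant multiple of $\epsilon$. The set $I$ is unchanged, and we obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:inequality}]
The inequalities are in Lemma~\ref{LEMMA:basic}. If $x=x_\kappa$, then Theorem~\ref{THM:main} with $\epsilon=0$ shows that $\cH$ is a blowup of a Steiner system with equal parts. The converse was noted in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:stability}]
The number $x_{\kappa_0}$ is bounded away from $0$. So for small $c$ the hypergraph is nonempty, and $1/\kappa=y/x=1/\kappa_0+O(\eta)$. As $x_\kappa$ is a polynomial in $1/\kappa$, we get $x\ge(1-O(\eta))x_\kappa$. Thus Theorem~\ref{THM:main} applies with $\epsilon=O(\eta\kappa_0)$. It gives $|k-\kappa_0|=O(\eta\kappa_0^2)$, and it leaves $O(\eta\kappa_0^r)$ subsets uncovered in (b). Both bounds are less than $1$ if $c$ is small, so $k\ge r$ and $\cS$ is a Steiner system. The remaining estimates follow from $|\cH|=O(n^r/\kappa_0)$ and $|n/k-n/\kappa|=O(\eta n)$.
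\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:rounding}}
\begin{proof}[Proof of Lemma~\ref{LEMMA:rounding}]
For $T\in\partial\cH$ define
\[
e(T)=\sum_{z\in N(T)}\Big(1-\frac{d(T)}{a(z)}\Big),
\]
which is a sum of nonnegative terms. Using $1-1/t\le\ln t$, the symmetry $\E'[\ln D_1]=\E'[\ln D_r]$, Jensen's inequality and \eqref{equ:transfer}, we obtain
\begin{equation}\label{equ:e-sum}
\frac1{r|\cH|}\sum_{T\in\partial\cH}e(T)\le\E'\Big[\ln\frac{a(w_1)}{D_1}\Big]=\E'\Big[\ln\frac{a(w_1)}{D_r}\Big]\le\ln\frac{\E[a(w_1)]}{D}\le\epsilon .
\end{equation}

\begin{claim}\label{CLAIM:parts}
There are a partition of $V$ into nonempty independent sets $V_1,\ldots,V_m$ and, for each $T\in\partial\cH$, a set $V(T)\in\{\emptyset,V_1,\ldots,V_m\}$ with $|N(T)\triangle V(T)|\le30e(T)$.
\end{claim}
\begin{proof}
Let $K(T)=\{z\in N(T)\colon a(z)\le\frac65d(T)\}$. The definition of $e(T)$ gives
\begin{equation}\label{equ:core}
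|N(T)\setminus K(T)|\le6e(T)\qquad\text{and}\qquad\sum_{z\in K(T)}\big(a(z)-d(T)\big)\le\frac65d(T)e(T).
\end{equation}
Call $T$ {\em good} if $e(T)\le d(T)/30$; in that case $|K(T)|\ge\frac45d(T)$. If $T$ is not good, then $V(T)=\emptyset$ satisfies the claim.

Go through the good sets in nondecreasing order of $e(T)$, and select $T$ if $K(T)$ is disjoint from $K(T')$ for every previously selected $T'$. The parts are the sets $K(T)$ with $T$ selected, together with the remaining vertices as singletons. For selected $T$ we take $V(T)=K(T)$.

Suppose that $T$ is good but not selected. Then there is a selected $T'$ with $e(T')\le e(T)$ such that $Q=K(T)\cap K(T')$ contains a vertex $z_0$. Both $K(T)$ and $K(T')$ consist of non-neighbors of $z_0$, and both have size at least $\frac45\cdot\frac56a(z_0)=\frac23a(z_0)$. Hence
\[
|Q|\ge a(z_0)/3\ge\max\{d(T),d(T')\}/3 .
\]
Every $z\in Q$ satisfies $a(z)\ge|N(T)\cup N(T')|$, so
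\[
|N(T)\triangle N(T')|\le\big(a(z)-d(T)\big)+\big(a(z)-d(T')\big).
\]
Averaging over $z\in Q$ and using \eqref{equ:core}, we see that the left side is at most $\frac{18}5(e(T)+e(T'))\le8e(T)$. Therefore $V(T)=K(T')$ satisfies $|N(T)\triangle V(T)|\le14e(T)$.
\end{proof}

Put $Z=\sum_{T\in\partial\cH}|N(T)\triangle V(T)|$. By \eqref{equ:e-sum} and Claim~\ref{CLAIM:parts}, $Z\le30r\epsilon|\cH|$. Let
\[
\cH_0=\{E\in\cH\colon v\in V(E-v)\text{ for every }v\in E\},
\]
and write $N_0(T)$ for neighborhoods in $\cH_0$. Then $|\cH\setminus\cH_0|\le Z$, we have $N_0(T)\subset V(T)$ for all $T\in\partial\cH$, and
\begin{equation}\label{equ:N0}
\sum_{T\in\partial\cH}|V(T)\setminus N_0(T)|\le Z+r|\cH\setminus\cH_0|\le(r+1)Z.
\end{equation}

For $J\subset[m]$ let $B_J=\prod_{i\in J}V_i$, viewed as a family of $|J|$-sets. Since the parts are independent, every edge of $\cH$ lies in exactly one $B_J$. For $|J|=r$ let $\rho_J=|\cH_0\cap B_J|/|B_J|$, and put $\cP=\{J\colon\rho_J>1/2\}$. Each $N_0(T)$ is contained in a single part, so $\sum_{J\supset R}\rho_J\le1$ for every $(r-1)$-set $R\subset[m]$. Thus $\cP$ is a partial Steiner system.

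The Efron--Stein inequality \cite{ES81} for the indicator of $\cH_0$ on $B_J$ reads
\[
\rho_J(1-\rho_J)|B_J|\le\sum_{i\in J}\ \sum_{T\in B_{J-i}}\frac{|V_i\cap N_0(T)|\cdot|V_i\setminus N_0(T)|}{|V_i|}.
\]
(To see this directly, take two independent uniform members of $B_J$ and change the first into the second one coordinate at a time. If exactly one of the two lies in $\cH_0$, then membership changes at some step. Now use the union bound.) A summand on the right vanishes unless $T\in\partial\cH$ and $V_i=V(T)$, and then it is at most $|V(T)\setminus N_0(T)|$. Summing over $J$ and using \eqref{equ:N0}, we get
\[
|\cH_0\triangle\cP[V_1,\ldots,V_m]|=\sum_J\min\{\rho_J,1-\rho_J\}|B_J|\le2\sum_J\rho_J(1-\rho_J)|B_J|\le2(r+1)Z .
\]
Hence $|\cH\triangle\cP[V_1,\ldots,V_m]|\le(2r+3)Z\le90r^2\epsilon|\cH|$.
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:sizes}}
Let $\sigma$ be the elementary symmetric polynomial of degree $r-1$ in $m$ variables. We use the classical fact that $\sigma$ is Schur-concave: if $\mathbf u$ and $\mathbf v$ are nonnegative vectors and $\mathbf u$ majorizes $\mathbf v$, then $\sigma(\mathbf u)\le\sigma(\mathbf v)$ (see \cite[Section 3.F]{MOA}).

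\begin{proof}[Proof of Lemma~\ref{LEMMA:sizes}]
Let $b(v)$ be the size of the part containing $v$, so that $b(v)\le a(v)$. Let $\cH'=\cH\cap\cP[V_1,\ldots,V_m]$.

\begin{claim}\label{CLAIM:sigma}
We have $\sigma(n_1,\ldots,n_m)\le(1+O(\epsilon))|\partial\cH|$.
\end{claim}
\begin{proof}
The vertices that extend a given $(r-1)$-set to an edge of $\cH'$ all lie in one part. Summing over the ordered edges of $\cH'$ and arguing as for \eqref{equ:swap}, we therefore get
\[
F\cdot\E[b(w_1)]\ge\sum_{(w_1,\ldots,w_r)}\frac{b(w_1)}{b(w_r)}\ge r!\,|\cH'|\ge(1-\epsilon)FD.
\]
Apply Lemma~\ref{LEMMA:clique} to the complete multipartite graph $\Gamma$ with parts $V_1,\ldots,V_m$. For $j\le r-2$ we have $n-jD\ge2D$, and so
\[
\E[c_j]=n-j\,\E[b(w_1)]\le(1+O(\epsilon))(n-jD).
\]
By \eqref{equ:hyp}, the first fraction in that lemma is at least $1-O(\epsilon)$. Hence $F_\Gamma\le F+O(\epsilon n^{r-1})=(1+O(\epsilon))F$. This is the claim, since $F_\Gamma=(r-1)!\,\sigma(n_1,\ldots,n_m)$.
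\end{proof}

Put $\theta=1/(r-1)$ and $t_i=n_i^{1+\theta}$, and define
\[
M=\frac1n\sum_{i\in[m]}t_i=\frac1n\sum_{v\in V}b(v)^\theta,\qquad U=\sum_{R\in\binom{[m]}{r-1}\setminus\partial\cP}\ \prod_{j\in R}t_j .
\]
For $J\in\cP$, the AM--GM inequality gives $r\prod_{j\in J}n_j\le\sum_{i\in J}\prod_{j\in J-i}t_j$. Since no $(r-1)$-set lies in two edges of $\cP$, summing over $J$ yields $r|\cH'|+U\le\sigma(t_1,\ldots,t_m)$.

If the $n_i$ are listed in nonincreasing order, then so are the $t_i$. The differences $t_i/M-n_i=n_i(n_i^\theta/M-1)$ sum to zero, and the positive ones precede the negative ones. So $(t_i/M)_i$ majorizes $(n_i)_i$, and $\sigma(t_1,\ldots,t_m)\le M^{r-1}\sigma(n_1,\ldots,n_m)$. By Claim~\ref{CLAIM:sigma} and $r|\cH|=D|\partial\cH|$, it follows that
\[
(1-\epsilon)D+\frac U{|\partial\cH|}\le(1+O(\epsilon))M^{r-1}.
\]
On the other hand, Jensen's inequality and \eqref{equ:a-bounds} give $M^{r-1}\le\frac1n\sum_vb(v)\le(1+\epsilon)D$. Therefore $U=O(\epsilon n^{r-1}D)$, and
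\begin{equation}\label{equ:moments}
\frac1n\sum_{v\in V}\frac{b(v)}D=1+O(\epsilon),\qquad\frac1n\sum_{v\in V}\Big(\frac{b(v)}D\Big)^\theta=1+O(\epsilon).
\end{equation}
Every set counted in (c) contributes at least $(D/2)^r$ to $U$, which proves (c).

Let $\psi(u)=1+\theta(u-1)-u^\theta$. By \eqref{equ:moments}, $\sum_in_i\psi(n_i/D)=O(\epsilon n)$. We have $\psi(1)=\psi'(1)=0$ and $\psi''>0$ on $(0,\infty)$. So $\psi(u)$ is at least a positive constant times $(u-1)^2$ on $[1/2,2]$, and at least a positive constant times $1+u$ for all other $u>0$. This gives (a) and the first half of (b).

Finally, (a) and \eqref{equ:moments} imply that $\sum_{i\in I}n_i=(1+O(\epsilon))n$ and $\sum_{i\in I}n_i^2=(1+O(\epsilon))nD$. Hence
\[
|I|D^2=\sum_{i\in I}(n_i-D)^2+2D\sum_{i\in I}n_i-\sum_{i\in I}n_i^2=(1+O(\epsilon))nD,
\]
which is the second half of (b).
\end{proof}

\section{Proof of Theorem~\ref{THM:local-max}}\label{SEC:local-max}
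Fix $r$ and $k$. From now on implicit constants may depend on both. We consider a sequence of $\Sigma_r$-free $r$-graphs $\cH$ with
\begin{equation}\label{equ:sequence}
n\to\infty\qquad\text{and}\qquad\eta=|x-x_k|+|y-y_k|\to0 .
\end{equation}
Asymptotic notation refers to this sequence and is uniform over vertices and sets of vertices, and $o(f)$ means $o(1)\cdot f$. We use the Kruskal--Katona theorem \cite{KA68,KR63} in the weak form $|\mathcal G|\le|\partial\mathcal G|^{r/(r-1)}$ for $r$-graphs $\mathcal G$.

Take $\cS$ and $V_1,\ldots,V_k$ from Corollary~\ref{COR:stability} with $\kappa_0=k$, and let $V_0$ be the set of remaining vertices. Two vertices in different parts lie in $\Omega(n^{r-2})$ edges of $\cS[V_1,\ldots,V_k]$, so only $O(\eta n^2)$ such pairs are nonadjacent. Move to $V_0$ the $O(\eta n)$ vertices that have more than $n/(4k)$ non-neighbors in the other parts. Writing $\hS=\cS[V_1,\ldots,V_k]$ for the new parts, we still have
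\[
\omega:=|V_0|/n=O(\eta),\qquad|V_i|=n/k+O(\eta^{1/2}n),\qquad|\cH\triangle\hS|=O(\eta n^r).
\]
An independent set has only $o(n)$ vertices outside the part that it meets most. Consequently,
\begin{equation}\label{equ:codegree}
d(T)\le(1/k+o(1))n\qquad\text{for all }T\in\partial\cH.
\end{equation}

Write $|V_i|=(1-\omega)(1+z_i)n/k$, so that $\sum_iz_i=0$, and let $\zeta=\sum_iz_i^2/(k(k-1))=O(\eta)$. The average of $z_iz_j$ over $i\ne j$ is $-\zeta$. In each of $\cS$ and $\partial\cS$, all points have the same degree, and so do all pairs. Expanding the products $\prod_i(1+z_i)$ therefore gives
\begin{equation}\label{equ:blowup}
\begin{split}
\hat y:=\frac{r!\,|\hS|}{n^r}&=y_k(1-\omega)^r\Big(1-\binom r2\zeta+O(\zeta^{3/2})\Big),\\
\hat x:=\frac{(r-1)!\,|\partial\hS|}{n^{r-1}}&=x_k(1-\omega)^{r-1}\Big(1-\binom{r-1}2\zeta+O(\zeta^{3/2})\Big).
\end{split}
\end{equation}

Let $\Lambda_i$ be the link in $\hS$ of a vertex of $V_i$. The families $\Lambda_1,\ldots,\Lambda_k$ partition $\partial\hS$. Since the parts are independent, every member of $\partial\cH\setminus\partial\hS$ meets $V_0$. Since adjacent vertices have disjoint links, every vertex $v$ satisfies
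\begin{equation}\label{equ:product}
|L(v)\cap\Lambda_i|\cdot|N_G(v)\cap V_i|\le|\hS\setminus\cH|=O(\eta n^r)\qquad\text{for all }i\in[k].
\end{equation}
Define
\[
x(v)=\frac{(r-2)!\,d_{\partial\cH}(v)}{n^{r-2}},\qquad y(v)=\frac{(r-1)!\,d_{\cH}(v)}{n^{r-1}},\qquad s(v)=ry(v)+(r-1)\lambda x(v).
\]
The averages of $x(v)$ and $y(v)$ over $V$ are $x$ and $y$. Put $x^*=kx_k/(k-r+2)$. The value of $\lambda$ is chosen so that
\[
s^*:=ry_k+(r-1)\lambda x_k=(r-1)\lambda x^* .
\]

\begin{lemma}\label{LEMMA:vertex}
Every vertex $v$ satisfies one of the following:
\begin{itemize}
\item[(i)] $y(v)=o(1)$ and $x(v)\le x^*+o(1)$;
\item[(ii)] $v$ has $o(n)$ neighbors in some $V_i$ with $i\in[k]$, and $x(v)\le x_k+o(1)$, $y(v)\le y_k+o(1)$.
\end{itemize}
In particular, $s(v)\le s^*+o(1)$.
\end{lemma}
\begin{proof}
If $v\in T\in\partial\cH$, then $T-v$ is a set of neighbors of $v$ with at most one vertex in each of $V_1,\ldots,V_k$. Hence $x(v)\le k(k-1)\cdots(k-r+3)/k^{r-2}+o(1)=x^*+o(1)$. If $|L(v)\cap\Lambda_i|\le\eta^{1/2}n^{r-1}$ for all $i$, then (i) holds.

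Otherwise, by \eqref{equ:product}, $v$ has $O(\eta^{1/2}n)$ neighbors in some $V_i$. The same count with $k-1$ parts then gives $x(v)\le x_k+o(1)$. Finally, $(r-1)d_\cH(v)=\sum_{T\ni v}d(T)$, so \eqref{equ:codegree} gives $y(v)\le x(v)/k+o(1)\le y_k+o(1)$.
\end{proof}

\begin{lemma}\label{LEMMA:slopes}
We have $y+\lambda x\le y_k+\lambda x_k+o(\eta)$ and $y-\mu x\le y_k-\mu x_k+o(\eta)$.
\end{lemma}
\begin{proof}
Let $E\in\cH\setminus\hS$ be disjoint from $V_0$, and let $v\in E$. Then $T=E-v$ belongs to some $\Lambda_i$ with $v\notin V_i$. The set $N(T)\cap V_i$ consists of non-neighbors of $v$, so it has size at most $n/(4k)$. Thus $T$ lies in $\Omega(n)$ members of $\hS\setminus\cH$, and there are only $O(\eta n^{r-1})$ such sets $T$. By the Kruskal--Katona theorem,
\begin{equation}\label{equ:wrong}
|\{E\in\cH\setminus\hS\colon E\cap V_0=\emptyset\}|=o(\eta n^r).
\end{equation}
Using \eqref{equ:wrong}, Lemma~\ref{LEMMA:vertex} and \eqref{equ:blowup} in turn, we obtain
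\[
y+\lambda x\le\hat y+\lambda\hat x+\frac1n\sum_{v\in V_0}s(v)+o(\eta)\le\hat y+\lambda\hat x+\omega s^*+o(\eta)\le y_k+\lambda x_k+o(\eta).
\]

For the second inequality let $M^+=\partial\cH\setminus\partial\hS$ and $M^-=\partial\hS\setminus\partial\cH$. Both have size $O(\eta n^{r-1})$. An edge of $\cH$ that meets $V_0$ contains at least $r-1$ members of $M^+$. By \eqref{equ:codegree} and \eqref{equ:wrong},
\[
|\cH\setminus\hS|\le\frac n{(r-1)k}|M^+|+o(\eta n^r).
\]
Every member of $M^-$ lies in $(1/k+o(1))n$ members of $\hS\setminus\cH$. By the Kruskal--Katona theorem, only $o(\eta n^r)$ of the $r$-sets contain $r$ members of $M^-$. Hence
\[
|\hS\setminus\cH|\ge\frac n{(r-1)k}|M^-|-o(\eta n^r).
\]
Subtracting gives $y-\hat y\le\mu(x-\hat x)+o(\eta)$. Since $\mu x_k=ry_k/(r-1)$, it follows from \eqref{equ:blowup} that $\hat y-\mu\hat x=y_k-\mu x_k-\frac r2y_k\zeta+o(\eta)$, which completes the proof.
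\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:local-max}]
Let $\cS$ be an $\cF$-free Steiner system on $[k]$. Taking blowups preserves $\cF$-freeness. Indeed, suppose that $A,B,C$ form a member of $\cF$ in a blowup. Since $C$ has at most one vertex in each part, $A$ and $B$ project to different edges, and so the three projections form a member of $\cF$.

A balanced blowup of $\cS$ on $(1-\alpha)n$ vertices, together with $\alpha n$ isolated vertices, shows that $(x_k(1-\alpha)^{r-1},y_k(1-\alpha)^r)\in\Omega(\cF)$. Hence $g(\cF,x_k-t)\ge y_k-\mu t-O(t^2)$.

Next add to $\cS$ a vertex $u$ and, for each $(r-2)$-set $J\subset[k]$, a vertex $u_J$ and the edge $J\cup\{u,u_J\}$. The result is $\cF$-free. To see this, suppose that $A,B,C$ form a member of $\cF$ with $A\triangle B\subset C$. Neither $A$ nor $B$ is new, because each $u_J$ has degree one. If $C$ is new, then $A\triangle B$ lies in the corresponding $J$, and hence in an edge of $\cS$. Either way $\cS$ contains a member of $\cF$, a contradiction. Now blow up each $i\in[k]$ to $(1-\alpha)n/k$ vertices and $u$ to $\alpha n$ vertices, keeping each $u_J$ as a single vertex. This shows that
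\[
\big(x_k(1-\alpha)^{r-1}+(r-1)x^*\alpha(1-\alpha)^{r-2},\ y_k(1-\alpha)^r\big)\in\Omega(\cF).
\]
As $ry_k=(r-1)\lambda(x^*-x_k)$, we get $g(\cF,x_k+t)\ge y_k-\lambda t-O(t^2)$.

For the upper bounds, let $t\to0$ through nonzero values of either sign. The function $\kappa\mapsto x_\kappa$ has positive derivative on $[r,\infty)$. So Theorem~\ref{THM:inequality} gives $\kappa\ge k-O(|x-x_k|)$, and hence $g(\cF,x_k+t)\le y_k+O(|t|)$. Choose $\cF$-free $r$-graphs with $n\to\infty$ for which $(x,y)$ is within $t^2$ of $(x_k+t,g(\cF,x_k+t))$. They satisfy \eqref{equ:sequence} with $\eta=O(|t|)$, and Lemma~\ref{LEMMA:slopes} gives $g(\cF,x_k+t)\le y_k+\min\{\mu t,-\lambda t\}+o(|t|)$.
\end{proof}

\section{Proof of Theorem~\ref{THM:exact}}\label{SEC:exact}
In this section $r=3$, so $G=\partial\cH$, $x^*=1$ and $\lambda=3(k-1)/(2k)$. Put
\[
X(\beta)=1-\frac{(1-\beta)^2}k-\frac{\beta^2}{k+1},\qquad Y(\beta)=y_k(1-\beta)^3+\frac{3\beta^2(1-\beta)}{k+1}.
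\]
Since $X(0)=x_k$ and $X'(0)=2/k$, there is a smooth function $\phi$ on an open interval around $x_k$ with $\phi(X(\beta))=Y(\beta)$ for small $|\beta|$. It satisfies $\phi(x_k)=y_k$ and $\phi'(x_k)=-\lambda$.

For the upper bound we follow the usual pattern of the stability method. We first discard the vertices for which $s(v)$ is too small. Every remaining vertex either behaves like a vertex of $\hS$ or is adjacent to almost all vertices, and we then count edges according to these two types.

\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Take a Steiner triple system on $[k]$. Since $k+1$ is even, the complete graph on $k+1$ new vertices splits into perfect matchings $M_1,\ldots,M_k$. Adding the triples $\{i\}\cup e$ with $e\in M_i$ gives a Steiner triple system on $2k+1$ vertices. Blow up each old vertex to $(1-\beta)n/k$ vertices and each new vertex to $\beta n/(k+1)$ vertices. This shows that $g(\cT_3,X(\beta))\ge Y(\beta)$ for $0\le\beta\le1$.

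Suppose that this inequality is strict for arbitrarily small $\beta$. By Theorem~\ref{THM:local-max}, $g(\cT_3,X(\beta))\to y_k$ as $\beta\to0$. So there is a sequence of cancellative $3$-graphs that satisfies \eqref{equ:sequence} and $y>\phi(x)$. We use the notation of Section~\ref{SEC:local-max} and show that in fact $y\le\phi(x)$ for all sufficiently late terms.

We have $s(v)\le s^*+o(1)$ for every $v$, and the average of $s(v)$ is $s^*+o(1)$. By Markov's inequality there is a positive sequence $\xi\to0$ with $\xi\ge\eta$ such that
\[
W=\{v\colon s(v)<s^*-\xi^{1/2}\}
\]
has size $\nu n$ with $\nu\le\xi$. Let $V'=V\setminus W$, $n'=|V'|$, $x'=2|G[V']|/(n')^2$ and $y'=6|\cH[V']|/(n')^3$.

\begin{claim}\label{CLAIM:delete}
We have $y-\phi(x)\le y'-\phi(x')$.
\end{claim}
\begin{proof}
Counting the pairs and triples that meet $W$ gives
\[
x=(1-\nu)^2x'+\frac2n\sum_{v\in W}x(v)+O(\nu^2),\qquad y=(1-\nu)^3y'+\frac3n\sum_{v\in W}y(v)+O(\nu^2).
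\]
In particular $x-x'=O(\nu)$, and $(x',y')$ is within $O(\xi)$ of $(x_k,y_k)$. So $\phi(x)-\phi(x')=-\lambda(x-x')+O(\xi\nu)$, and
\[
\big(y-\phi(x)\big)-\big(y'-\phi(x')\big)=\frac1n\sum_{v\in W}\big(s(v)-s^*\big)+O(\xi\nu)\le\nu\big(-\xi^{1/2}+O(\xi)\big)\le0.\qedhere
\]
\end{proof}

\begin{claim}\label{CLAIM:types}
There is a partition $V'=A_1\cup\cdots\cup A_k\cup B$ such that
\begin{itemize}
\item[(a)] $|B|=o(n)$, and every vertex of $B$ has $o(n)$ non-neighbors;
\item[(b)] $A_i$ is independent, $|A_i\triangle V_i|=o(n)$, and $|L(v)\triangle\Lambda_i|=o(n^2)$ for every $v\in A_i$.
\end{itemize}
\end{claim}
\begin{proof}
Let $v\in V'$, so that $s(v)\ge s^*-o(1)$. If $v$ satisfies Lemma~\ref{LEMMA:vertex}(i), then $x(v)=1-o(1)$, and we put $v$ in $B$. Otherwise $v$ satisfies (ii) for some $i$, and we put $v$ in $A_i$. In this case $x(v)=x_k+o(1)$ and $y(v)=y_k+o(1)$. The first equality shows that $v$ has $(1/k-o(1))n$ neighbors in each $V_j$ with $j\in[k]\setminus\{i\}$, so $|L(v)\cap\Lambda_j|=o(n^2)$ by \eqref{equ:product}. The second then gives $|L(v)\triangle\Lambda_i|=o(n^2)$.

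Any two vertices of $A_i$ have intersecting links, so $A_i$ is independent. A vertex of $V_i\setminus(A_i\cup W)$ lies in $\Omega(n^2)$ members of $\hS\setminus\cH$, so there are $o(n)$ such vertices. The estimates for $|A_i\triangle V_i|$ and $|B|$ follow.
\end{proof}

From now on we consider only vertices of $V'$, with adjacency still given by $G$. The {\em measure} of a set of ordered $h$-tuples is its size divided by $(n')^h$. A family of $h$-sets is measured through all orderings of its members, so $G[V']$ has measure $x'$ and $\cH[V']$ has measure $y'$. Let $A=A_1\cup\cdots\cup A_k$, $p_i=|A_i|/n'$ and $\beta=|B|/n'$. Let $q$ be the measure of the nonadjacent pairs in $B\times B$, including the diagonal, and let $\gamma$ be the measure of the nonadjacent pairs in $A\times B$. Put $\Delta=q-\beta^2/(k+1)$.

Since each $A_i$ is independent, $x'\le1-\sum_ip_i^2-q-2\gamma\le X(\beta)-\Delta-2\gamma$. The quantities $\beta,\Delta,\gamma$ tend to $0$, and $\phi$ is decreasing near $x_k$. So the mean value theorem gives
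\begin{equation}\label{equ:phi}
\phi(x')\ge Y(\beta)+\lambda'(\Delta+2\gamma)\qquad\text{for some }\lambda'=\lambda+o(1).
\end{equation}

For $u\in A_i$ and $v\in A_j$ with $i\ne j$, let $A(uv)=A_l$, where $\{i,j,l\}\in\cS$. Call such a pair {\em thin} if $|N(uv)\cap A(uv)|\le|A(uv)|/2$. In particular, it is thin if it is nonadjacent. Let $\tau$ be the measure of the thin pairs.

\begin{claim}\label{CLAIM:A}
The edges with at least two vertices in $A$ have measure at most $y_k(1-\beta)^3-\tau/(4k)$.
\end{claim}
\begin{proof}
Let $\mathcal A=\cS[A_1,\ldots,A_k]$. The expansion \eqref{equ:blowup}, applied to the nearly equal parts $A_i$, shows that $\mathcal A$ has measure at most $y_k(1-\beta)^3$. The family $\mathcal A\setminus\cH$ has measure at least $\tau\min_ip_i/2\ge\tau/(3k)$.

By Claim~\ref{CLAIM:types}(b), every vertex of $A$ lies in $o(n)$ thin pairs. Together with Claim~\ref{CLAIM:types}(a), this shows that for each $l$, every vertex outside $A_l$ has $o(n)$ non-neighbors in $A_l$. Now let $uvz\in\cH\setminus\mathcal A$ with $u,v\in A$. Then $u$ and $v$ lie in different sets $A_i$, and $z\notin A(uv)$. Since $N(uv)$ consists of non-neighbors of $z$, the pair $uv$ is thin. If $z\in A$, then $uz$ is thin by the same argument. So for each thin pair $uv$ there are at most $|B|+o(n)=o(n)$ choices of $z$. These edges therefore have measure $o(\tau)$, and the claim follows.
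\end{proof}

For $v\in A$ let $L_v$ be the graph induced by $L(v)$ on $B$.

\begin{claim}\label{CLAIM:link}
Every $L_v$ has measure at most $q$.
\end{claim}
\begin{proof}
Write $\deg$ for degrees in $L_v$. If $bb'\in L_v$, then $b$ belongs to the independent set $N(vb')\cap B$, so $b$ has at least $\deg(b')$ non-neighbors in $B$. Average this over the neighbors $b'$ of $b$ in $L_v$ and sum over $b$. We get
\[
q(n')^2\ge\sum_{bb'\in L_v}\Big(\frac{\deg(b')}{\deg(b)}+\frac{\deg(b)}{\deg(b')}\Big)\ge2|L_v|.\qedhere
\]
\end{proof}

Choose $v_i\in A_i$ for $i\in[k]$ uniformly and independently. Let $\ell_i\le q$ be the expected measure of $L_{v_i}$, and put $\delta=\sum_i(q-\ell_i)$. Let $\rho$ be the expected measure of $G[B]\setminus\bigcup_iL_{v_i}$. With probability $1-O(\tau)$ the vertices $v_i$ are pairwise adjacent, and then the graphs $L_{v_i}$ are edge-disjoint. Since $G[B]$ has measure $\beta^2-q$, we get $\sum_i\ell_i+\rho\le\beta^2-q+O(\beta^2\tau)$. Therefore
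\begin{equation}\label{equ:Delta}
(k+1)\Delta\le\delta-\rho+o(\tau).
\end{equation}

Since $p_i=1/k+o(1)$ and $q-\ell_i\geq 0$, the edges with exactly two vertices in $B$ have measure
\[
3\sum_ip_i\ell_i=3(1-\beta)q-\Big(\frac3k+o(1)\Big)\delta .
\]
If $(b,b',b'')$ is an ordered edge inside $B$, then either $bb'$ lies in no $L_{v_i}$, or $b''$ is a non-neighbor of some $v_i$. Taking expectations, we see that the edges inside $B$ have measure at most $\beta\rho+O(\beta^2\gamma)=o(\rho+\gamma)$. Adding these two estimates to Claim~\ref{CLAIM:A} and subtracting \eqref{equ:phi} gives
\[
y'-\phi(x')\le\big(3(1-\beta)-\lambda'\big)\Delta-\frac3k\delta-\frac\tau{4k}-2\lambda\gamma+o(\delta+\rho+\gamma).
\]
The coefficient of $\Delta$ is $3(k+1)/(2k)+o(1)$, which is positive. So \eqref{equ:Delta} yields
\[
y'-\phi(x')\le-\frac3{2k}(\delta+\rho)-\frac\tau{4k}-2\lambda\gamma+o(\delta+\rho+\tau+\gamma).
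\]
As $\delta,\rho,\tau,\gamma\ge0$, the right side is eventually nonpositive. By Claim~\ref{CLAIM:delete} we get $y\le\phi(x)$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
$\bullet$ The linear bound in Corollary~\ref{COR:stability} cannot be improved, even if one asks only for colorability as in Theorem~\ref{THM:Liu}. Let $\cS$ be a Steiner triple system on $k\ge7$ vertices, labeled so that $123,145\in\cS$. Take a balanced blowup on $(1-\alpha)n$ vertices with $\alpha>0$ small, and split $V_1$ into halves $V_1'$ and $V_1''$. Add a set $B$ of $\alpha n$ vertices, each with link $(V_1'\times V_2)\cup(V_1''\times V_4)$. The neighborhood of any pair lies in some $V_i$, in $V_3\cup B$, or in $V_5\cup B$. These sets are independent, so the $3$-graph is cancellative, and $\eta=O(\alpha)$.

Pick a random vertex from each of $B,V_1',V_1'',V_2,\ldots,V_k$. The $3$-graph that they induce is not colorable by any partial Steiner system. Indeed, the vertex from $B$ would need the same color as the vertices from $V_3$ and $V_5$, and those two are adjacent. Each edge is picked with probability $O_k(1/(\alpha n^3))$. Hence $\Omega_k(\alpha n^3)$ edges must be deleted to obtain a colorable $3$-graph.

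\medskip
$\bullet$ Our proof of Theorem~\ref{THM:exact} gives no explicit value of $\beta_0$. The curve $(X(\beta),Y(\beta))$ reaches $(x_{2k+1},y_{2k+1})$ at $\beta=(k+1)/(2k+1)$. By \eqref{equ:blowup} it arrives there with slope $3/(2k+1)$, which is twice the left derivative of $g(\cT_3)$ at that point. So the curve stops being optimal before it gets there, and we do not know where this happens. The exact value of $g(\cT_3)$ just to the left of $x_k$ also remains open for $k\ge7$, as does the analogue of Theorem~\ref{THM:exact} for $r\ge4$.

\end{document}
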